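\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Clu}{\mathcal{C}}
\newcommand{\calg}[1]{\operatorname{C}(#1)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

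\title{Algebras with the Euler form of a wild tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly simply connected algebra with the Euler form of a Dynkin or
extended Dynkin tree is derived equivalent to the path algebra of that
tree. We show that this recognition principle fails for almost every
tree, in two ways. Almost every tree shares its integral, non-symmetric
Euler form with exponentially many other trees. It also shares it with
a strongly simply connected algebra of global dimension two which comes
from an admissible cut of a cyclically oriented quiver and is not
piecewise hereditary. Furthermore, every triangular algebra is a full
subcategory of an algebra with the Euler form of a tree.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $A$ a basic
finite-dimensional $k$-algebra of finite global dimension. Its
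Grothendieck group $K_0(A)$ carries the \emph{Euler form}
$$
\chi([X],[Y])=\sum_{i\geq 0}(-1)^i\dim\Ext^i_A(X,Y).
$$
We say that $A$ and $B$ \emph{have the same Euler form} if some
isomorphism of groups $K_0(A)\to K_0(B)$ preserves these bilinear
forms, that is, if their Cartan matrices are congruent over $\ZZ$. This
is the case whenever the bounded derived categories $\Der(A)$ and
$\Der(B)$ are equivalent. The Euler form determines the quadratic form,
the Coxeter polynomial and the integral conjugacy class of the Coxeter
transformation.

For a tree $T$ we denote by $kT$ the path algebra of some orientation.
The category $\Der(kT)$ is independent of the orientation and it
determines $T$, see \cite{Happel1}. We may therefore write $K_0(T)$ and
speak of the Euler form of $T$.

If $A$ has global dimension at most two, let $\Clu_A$ be its cluster
category in the sense of \cite{Amiot} and $\calg{A}$ the endomorphism
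algebra of $A$ in $\Clu_A$. Barot and Trepode \cite{BT} considered the
case where $\calg{A}$ is cluster-tilted and its quiver is
\emph{cyclically oriented}, meaning that all chordless cycles are
oriented. They proved that $A$ then arises from $\calg{A}$ by an
\emph{admissible cut}, that is, by deleting one arrow from each
chordless cycle. In Dynkin and extended Dynkin type they deduced that
$A$ is derived equivalent to a hereditary algebra. That last step rests
on the following consequence of \cite{AS,BdP}.
\begin{quote}
If $T$ is a Dynkin or extended Dynkin tree, then each strongly simply
connected algebra with the Euler form of $T$ is derived equivalent
to $kT$.
\end{quote}
The Euler form similarly recognizes and classifies the derived-tame
tree algebras, see \cite{Bruestle}.

In this article we ask what is left of this principle for wild trees.
There are two questions: whether the Euler form determines the tree,
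and whether it detects that an algebra is \emph{piecewise hereditary},
that is, derived equivalent to a hereditary abelian category. Both
answers are negative for almost every tree. Let $t_n$ be the number of
trees with $n$ vertices. Trees are always counted up to isomorphism.

\begin{theorem}\label{thm:trees}
There is a constant $0<\theta<1$ such that the following holds for all
large $n$.
\begin{itemize}
\item[{\rm(a)}] The trees with $n$ vertices have at most
$\theta^{2n}t_n$ different Euler forms.
\item[{\rm(b)}] With at most $\theta^nt_n$ exceptions, each tree with
$n$ vertices has the same Euler form as at least $\theta^{-n}$ trees.
\end{itemize}
\end{theorem}

The proof is elementary and starts from the following pair.

\begin{example}\label{ex:21}
The trees $\Gamma$ and $\Gamma'$ shown below have $21$ vertices. Each
consists of two copies of $\EE_{10}$ joined through the white vertex.
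\begin{center}
\begin{tikzpicture}[scale=.48]
\foreach \s/\a/\b/\nm in {0/2/6/{\Gamma},12/4/5/{\Gamma'}}{
 \begin{scope}[xshift=\s cm]
  \foreach \h in {1,-1}{
    \draw (1,\h)--(9,\h) (7,\h)--(7,2*\h);
    \fill (7,2*\h) circle (3.5pt);
    \foreach \i in {1,...,9}{\fill (\i,\h) circle (3.5pt);}
  }
  \draw (\a,1)--(\b,-1);
  \filldraw[fill=white] ({(\a+\b)/2},0) circle (5pt);
  \node at (0,0) {$\nm:$};
 \end{scope}}
\end{tikzpicture}
\end{center}
They are not isomorphic, since only $\Gamma$ has two adjacent branching
points. By Corollary~\ref{cor:replace}, they have the same Euler form.
\end{example}

The second question has a negative answer already for admissible cuts
of cyclically oriented quivers.

\begin{theorem}\label{thm:cuts}
For all but an exponentially small proportion of the trees $T$ with $n$
vertices, there exists an algebra $A$ with the Euler form of $T$ such
that
\begin{itemize}
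\item[{\rm(a)}] $A$ is strongly simply connected and of global
dimension two;
\item[{\rm(b)}] $\calg{A}$ is finite-dimensional, its quiver $Q$ is
cyclically oriented, and $A$ is the quotient of $\calg{A}$ by an
admissible cut;
\item[{\rm(c)}] $A$ is not piecewise hereditary, and no cluster-tilted
algebra has quiver $Q$.
\end{itemize}
\end{theorem}

An algebra is \emph{triangular} if its quiver has no oriented cycle. If
simple connectedness is dropped, then having the Euler form of a tree
puts no restriction at all on the full subcategories of a triangular
algebra.

\begin{theorem}\label{thm:universal}
For each triangular algebra $B$ there exist a triangular algebra $A$
with the Euler form of a tree and an idempotent $e\in A$ such that
$eAe\simeq B$. In particular, $\Der(B)$ embeds fully faithfully in
$\Der(A)$.
\end{theorem}

The three theorems are proved in Section~\ref{sec:main}, and they have
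a common source. The Grothendieck group of $\EE_{10}$ is a ring $R$ of
algebraic integers, generated by the Coxeter transformation. Hence the
unitary group $\U_m(R)$ acts by isometries on the Grothendieck group of
$m$ disjoint copies of $\EE_{10}$. A derived equivalence can only
permute the copies, whereas $\U_m(R)$ mixes them. We show in
Section~\ref{sec:E10} that for $m\geq 3$ it is even transitive on the
unimodular vectors of any given norm.

The closest earlier result is Schwenk's theorem \cite{Schwenk} that
almost every tree shares its spectrum, and hence its Coxeter
polynomial, with another tree; see \cite{LdP2} for isospectral
algebras. The replacement of limbs and the counting argument we use are
his. What is new in Theorem~\ref{thm:trees} is the passage from
eigenvalues to an isometry over $\ZZ$. We know of no earlier pair of
trees with the same Euler form. In the theory of cluster algebras, this
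form is the congruence class of the \emph{unipotent companion}, an
invariant introduced by Fomin and Neville \cite{FN}, see also
\cite{Neville,Casals}. They point out that it is not a complete
invariant of general cyclically ordered quivers. For plane curve
singularities, Du Bois and Michel \cite{DM} showed that the integral
Seifert form does not determine the topological type. The study of
isometries by means of hermitian forms is classical, see \cite{Milnor}.
Finally, Amiot and Oppermann \cite{AO} proved, without Euler forms,
that an algebra with the cluster category of a tree is derived
equivalent to the path algebra of that tree. We use this in the proof
of Theorem~\ref{thm:cuts}.

\section{Preliminary results}
\label{sec:prel}

\subsection{One-point extensions}

Modules are viewed as representations of the quiver. We write $P_v$ and
$S_v$ for the indecomposable projective and the simple module at a
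vertex $v$. Thus $\chi([P_v],[X])=\dim X_v$, and for a path algebra
$\chi([S_v],[S_w])$ is $\delta_{vw}$ minus the number of arrows
$v\to w$.

A \emph{lattice} is a free abelian group of finite rank with an
integral bilinear form $\chi$. In a sum $L\perp L'$ the two summands
are orthogonal on both sides. For $q\in L$ we define the lattice
$L[q]=L\oplus\ZZ e$ by
$$
\chi(e,e)=1,\qquad \chi(x,e)=0,\qquad \chi(e,x)=-\chi(q,x)
\qquad(x\in L).
$$
For a $B$-module $N$, the \emph{one-point extension} $B[N]$ has one new
vertex $o$, which is a source with $\rad P_o=N$.

\begin{lemma}\label{lem:ope}
If $B$ has finite global dimension, then $K_0(B[N])\simeq K_0(B)[q]$
with $q=[N]$. Moreover, each isometry $u\colon L\to L'$ extends to an
isometry $L[q]\to L'[uq]$.
\end{lemma}

\begin{proof}
Projective $B$-modules stay projective over $B[N]$, and $S_o$ is
injective. Hence the first statement follows, with $e=[S_o]$, from the
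exact sequence $0\to N\to P_o\to S_o\to 0$. For the second, send $e$
to $e$.
\end{proof}

\subsection{Limbs}

A \emph{limb} of a rooted tree is the rooted subtree formed by a vertex
and all its descendants. The next lemma is essentially contained in
\cite{Schwenk}. We include a proof since we need the exponential rate.

\begin{lemma}\label{lem:limbs}
Let $\Lambda$ be a rooted tree, and let $a_n$ be the number of rooted
trees with $n$ vertices and no limb isomorphic to $\Lambda$. Then there
is $0<\theta<1$ such that $a_n\leq\theta^{2n}t_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $G(X)$ be the generating function of all rooted trees. By
\cite{Otter}, its radius of convergence $\xi$ satisfies $0<\xi<1$ and
$G(\xi)=1$, and $t_n\sim c\,\xi^{-n}n^{-5/2}$ for some $c>0$. So it
suffices to show that $F(X)=\sum a_nX^n$ has a radius of convergence
larger than $\xi$.

Let $s$ be the number of vertices of $\Lambda$. A rooted tree is
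counted by $F$ exactly when it differs from $\Lambda$ and all the limbs
at the children of its root are counted by $F$. Hence $\Psi(X,F(X))=0$,
where
$$
\Psi(X,Y)=X\exp\Bigl(Y+\sum_{i\geq2}F(X^i)/i\Bigr)-X^s-Y.
$$
The function $\Psi$ is analytic for $|X|<\sqrt{\xi}$, and $F$ is
continuous on $[0,\xi]$. Since $\Lambda$ is not the only rooted tree
with a limb $\Lambda$, we have
$$
\partial_Y\Psi(\xi,F(\xi))=F(\xi)+\xi^s-1<G(\xi)-1=0.
$$
By the implicit function theorem, $F$ extends analytically across
$\xi$. As its coefficients are non-negative, Pringsheim's theorem gives
the claim.
\end{proof}

\section{The tree $\EE_{10}$}
\label{sec:E10}

\subsection{The Grothendieck group as a ring}

The tree $\EE_{10}$ consists of a line with consecutive vertices
$1,\ldots,9$ and a vertex $10$ joined to $7$. Let $H$ be the path
algebra of the orientation in which the odd vertices are sinks and the
even ones are sources. Let $\lambda$ be the isometry of $K_0(H)$
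induced by the inverse Auslander-Reiten translation $\tau^{-1}$ of
$\Der(H)$. By Serre duality,
\begin{equation}\label{eq:serre}
\chi(x,x')=-\chi(\lambda x',x).
\end{equation}
We denote by a bar the involution $\lambda\mapsto\lambda^{-1}$ and put
$$
z=1+\lambda,\qquad y=z\bar z=z+\bar z=\lambda+2+\lambda^{-1},
$$
$$
g(Y)=Y^5-9Y^4+27Y^3-31Y^2+12Y-1.
$$
Let $R=\ZZ[\lambda^{\pm1}]/(g(y))$, where $\lambda$ is read as an
indeterminate. Since $\lambda^5g(y)$ is monic of degree $10$ with
constant term $1$ (it is Lehmer's polynomial), $R$ is free of rank $10$
over $\ZZ$.

\begin{lemma}\label{lem:ring}
The map $r\mapsto r[P_1]$ is an isomorphism $R\to K_0(H)$. If $r_v$
corresponds to $[P_v]$, then
\begin{align*}
r_1&=1, & r_3&=y-1, & r_5&=y^2-3y+1,\\
r_2&=z, & r_4&=z(y-2), & r_6&=z(y^2-4y+3).
\end{align*}
\end{lemma}

\begin{proof}
The almost split sequences starting at the projectives give
$$
z[P_v]=\sum_{w}[P_w]\quad(v\text{ odd}),\qquad
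\bar z[P_v]=\sum_{w}[P_w]\quad(v\text{ even}),
$$
where $w$ runs over the neighbours of $v$. The equations for
$v=1,\ldots,6$ yield the stated values and $[P_7]=r_7[P_1]$ with
$r_7=y^3-5y^2+6y-1$. Those for $v=7,8,10$ yield
$$
[P_9]=\bar z([P_8]+[P_{10}])-2[P_7]=\bigl((y-2)r_7-\bar zr_6\bigr)[P_1].
$$
Since $[P_8]=z[P_9]$ and $[P_{10}]=z[P_7]-[P_6]-[P_8]$, the class
$[P_1]$ generates $K_0(H)$ over $\ZZ[\lambda^{\pm1}]$. The equations
for $v=8,9$ give $(y-1)[P_9]=[P_7]$. Hence $[P_1]$ is annihilated by
$$
(y^2-3y+1)r_7-y(y-1)(y^2-4y+3)=g(y).
$$
So our map is a well defined surjection between free abelian groups of
rank $10$.
\end{proof}

From now on we identify $K_0(H)$ with $R$. Let $R^+=\ZZ[y]$, so that
$R=R^+\oplus R^+\lambda$ with $\lambda^2-(y-2)\lambda+1=0$. We shall
use the following facts.

\begin{itemize}
\item[(F1)] The elements $y$, $1-y$ and $y-4$ are units, because
$g(0)=g(1)=g(4)=-1$. In particular, the discriminant $y(y-4)$ of $R$
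over $R^+$ is a unit, and $\omega=z/y\in R$ satisfies
$\omega+\bar\omega=1$.
\item[(F2)] The polynomial $g$ is irreducible, because it is so modulo
$2$. Its signs at $0,\frac14,1,2,3,4,5$ show that it has four roots in
$(0,4)$ and one in $(4,5)$. Hence $K^+=\QQ R^+$ is a totally real field
and $K=\QQ R$ is a quadratic field extension of it. The ring of
elements of $R$ fixed by the bar is $R^+$.
\item[(F3)] Above the roots in $(0,4)$ lie eight complex embeddings of
$K$. For these, $|\lambda|=1$ and the bar is complex conjugation. Above
the last root lie two real embeddings, exchanged by the bar. They send
$\lambda$ to a number larger than $1$ and to its inverse.
\end{itemize}

For a matrix $u$ over $R$ let $u^*$ be its conjugate transpose, and let
$\U_m(R)$ be the group of $m\times m$ matrices with $u^*u=1$. The
\emph{norm} of a column $x\in R^m$ is $x^*x$. Put $\ell(r)=\chi(1,r)$.
As $\lambda$ is an isometry, the Euler form on $K_0(H^m)=R^m$ is
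\begin{equation}\label{eq:transfer}
\chi(x,x')=\ell(x^*x').
\end{equation}
Therefore $\U_m(R)$ acts by isometries, and Lemma~\ref{lem:ope} gives
the following.

\begin{lemma}\label{lem:unitary}
If $x,x'\in R^m$ lie in the same $\U_m(R)$-orbit, then
$$(R^m\perp L)[x+q]\simeq(R^m\perp L)[x'+q]$$
for each lattice $L$ and each $q\in L$.\qed
\end{lemma}

\begin{definition}
For vertices $v_1,\ldots,v_m$ of $\EE_{10}$, the \emph{bouquet}
$\Gamma(v_1,\ldots,v_m)$ consists of $m$ copies of $\EE_{10}$ and a
root, which is joined to the vertex $v_i$ of the $i$-th copy for
each $i$.
\end{definition}

Suppose that this bouquet is a limb of a rooted tree $T$. Let $T_0$ be
the rest of $T$ and $w$ the vertex of $T_0$ adjacent to the limb. If we
make the root of the limb a source, then Lemma~\ref{lem:ope} shows that
\begin{equation}\label{eq:limb}
K_0(T)\simeq(R^m\perp K_0(T_0))[x+q],\qquad
x=(r_{v_1},\ldots,r_{v_m}),\quad q=[P_w].
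\end{equation}
If $T_0$ is empty, the terms involving $T_0$ and $w$ are omitted.

\subsection{Two copies}

The trees of Example~\ref{ex:21} are $\Gamma=\Gamma(2,6)$ and
$\Gamma'=\Gamma(4,5)$.

\begin{proposition}\label{prop:21}
The vectors $x=(r_2,r_6)$ and $x'=(r_4,r_5)$ lie in the same
$\U_2(R)$-orbit.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ring}, their norms are
\begin{align*}
y+y(y^2-4y+3)^2&=y^5-8y^4+22y^3-24y^2+10y,\\
y(y-2)^2+(y^2-3y+1)^2&=y^4-5y^3+7y^2-2y+1.
\end{align*}
The difference is $g(y)=0$, so both equal $\nu=y^4-5y^3+7y^2-2y+1$. Put
$\varepsilon=-\lambda^{34}$ and
$$
X=\begin{pmatrix}r_2&-\bar r_6\\ r_6&\bar r_2\end{pmatrix},\qquad
X'=\begin{pmatrix}r_4&-\varepsilon\bar r_5\\
r_5&\varepsilon\bar r_4\end{pmatrix},\qquad Y=X'X^*.
$$
Then $X^*X=X'^*X'=\nu$. So $u=X'X^{-1}=Y/\nu$ is a unitary matrix over
$K$ with $ux=x'$. It remains to show that $Y\equiv0$ modulo $\nu$.

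As polynomials in $y$, we have $(y-4)\nu-g(y)=y^2-3y-3$, and $\nu$
leaves the remainder $4y+13$ on division by $y^2-3y-3$. Hence
$$
R^+/(\nu)=\ZZ[y]/(y^2-3y-3,\ 4y+13).
$$
This ring has $13^2+3\cdot13\cdot4-3\cdot4^2=277$ elements. It is
therefore the prime field $\FF_{277}$, with $y=66$. Over this field
$\lambda^2-64\lambda+1=(\lambda-100)(\lambda+36)$, so that
$$
R/(\nu)=\FF_{277}\times\FF_{277},\qquad\lambda=(100,-36).
$$
In $\FF_{277}$ we have $10^5=3$ and $3^7=-29$. Thus $10^{70}=29^2=10$
and $10^{69}=1$. It follows that
$\varepsilon=(-10^{-1},-10)=(83,-10)$ in $R/(\nu)$. Furthermore
$$
r_2=(101,-35),\qquad r_5=\bar r_5=4,\qquad
r_4\bar r_6=y(y-2)(y^2-4y+3)=69\cdot(-60)=15.
$$
Since $4\cdot83\cdot101=121\cdot277+15$ and
$4\cdot10\cdot35=5\cdot277+15$, we obtain
$$
Y_{12}=r_4\bar r_6-\varepsilon\bar r_5r_2\equiv0.
$$
Now $Yx=\nu x'\equiv0$ and $r_2$ is invertible modulo $\nu$, so
$Y_{11}\equiv0$. Finally $x'^*Y=\nu x^*\equiv0$ and $\bar r_5$ is
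invertible modulo $\nu$, so the second row of $Y$ vanishes modulo $\nu$
too.
\end{proof}

\begin{corollary}\label{cor:replace}
The Euler form of a rooted tree does not change if a limb $\Gamma'$ is
replaced by $\Gamma$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:limb}, Proposition~\ref{prop:21} and
Lemma~\ref{lem:unitary}.
\end{proof}

\subsection{Three or more copies}

A vector is \emph{unimodular} if its entries generate the unit ideal.
We show that with a third copy no congruence has to be checked.

For a prime $p$, the ring $R^+\otimes\ZZ_p$ is a product of complete
local rings. Let $O^+$ be one of them and $O=R\otimes_{R^+}O^+$.

\begin{lemma}\label{lem:local}
Each unit of $O^+$ is of the form $a\bar a$ with $a\in O$. For
$m\geq3$, any two unimodular vectors in $O^m$ of the same norm lie in
the same $\SU_m(O)$-orbit.
\end{lemma}

\begin{proof}
By (F1), the reduction of $O$ modulo the maximal ideal of $O^+$ is a
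separable quadratic algebra over a finite field. Its norm map is
surjective. The first statement now follows from Hensel's lemma, since
$1+s\omega$ has norm $1+s+\omega\bar\omega s^2$ for $s\in O^+$.

Next, each free $O$-module with a unimodular hermitian form $h$ has an
orthonormal basis. Indeed, choose $v,w$ with $h(v,w)=1$. Then
$v+\omega w$ has norm $h(v,v)+1+\omega\bar\omega\,h(w,w)$. As $O^+$ is
local, the norm of one of $v$, $w$, $v+\omega w$ is a unit, and we can
rescale this vector to norm $1$. Its orthogonal complement is
unimodular, and it is free because $O$ is semilocal. So induction
applies. For the same reason, each orthonormal family extends to an
orthonormal basis.

Let now $x\in O^m$ be unimodular of norm $\nu$. If $\nu$ is a unit, fix
$a$ with $a\bar a=\nu$. Then $x$ has coordinates $(a,0,\ldots,0)$ in
some orthonormal basis.

If $\nu$ is not a unit, fix $a$ with $a\bar a=\nu-1$ and choose $v$
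with $x^*v=1$. By Hensel's lemma there is $s\in O^+$ such that
$$
(1-\nu)(s+\nu\omega\bar\omega s^2)=1-v^*v.
$$
This equation says that the vector $v+s\omega x$ and the unit
$1+\nu s\omega$ have the same norm. Hence
$w=(v+s\omega x)/(1+\nu s\omega)$ satisfies $w^*w=x^*w=1$. Then $x-w$
is orthogonal to $w$ and has norm $\nu-1$. So $x$ has coordinates
$(1,a,0,\ldots,0)$ in some orthonormal basis.

In both cases the coordinates depend only on $\nu$, which shows that
$\U_m(O)$ is transitive. The determinant can be corrected by rescaling
the third basis vector.
\end{proof}

We use the \emph{strong approximation theorem} of Kneser and Platonov
in the following form, see \cite[Theorem 7.12]{PR}. Let $G$ be a simply
connected, absolutely almost simple group over a number field, which is
non-compact at some archimedean place. Then the rational points of $G$
are dense in its points over the finite ad\`eles. The theorem applies
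to the $K^+$-group $\SU(V)$ of any non-degenerate hermitian space $V$
over $K$ of dimension $d\geq2$. Indeed, by (F3) this group becomes
$\operatorname{SL}_d(\mathbb R)$ at the place where $y>4$. We write
$\widehat R=\prod_pR\otimes\ZZ_p$.

\begin{proposition}\label{prop:witt}
For $m\geq3$, any two unimodular vectors $x,x'\in R^m$ of the same norm
lie in the same $\U_m(R)$-orbit.
\end{proposition}

\begin{proof}
The norm is non-zero, since it is positive under the complex
embeddings. Thus $V=x^\perp\subset K^m$ is non-degenerate of dimension
at least two, and $G=\SU(V)$ is the stabilizer of $x$ in $\SU_m$. By
Witt's theorem there is $u_0\in\U_m(K)$ with $u_0x=x'$. After composing
with an element of $\U(V)$ we may assume that $\det u_0=1$.

By Lemma~\ref{lem:local}, there is $\hat u\in\SU_m(\widehat R)$ with
$\hat ux=x'$. Consider the finite adelic points $\gamma$ of $G$ for
which $u_0\gamma\in\SU_m(\widehat R)$. They form an open set, which
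contains $u_0^{-1}\hat u$. Hence it contains some $\gamma\in G(K^+)$.
The unitary matrix $u_0\gamma$ sends $x$ to $x'$ and has its entries in
$K\cap\widehat R=R$.
\end{proof}

\begin{corollary}\label{cor:absorb}
Let $r\in R$ satisfy $\chi(r,r)=1$. Then there exist $m\geq3$ and
vertices $v_2,\ldots,v_m$ and $w_1,\ldots,w_m$ of $\EE_{10}$ such that
$(r,r_{v_2},\ldots,r_{v_m})$ and $(r_{w_1},\ldots,r_{w_m})$ lie in the
same $\U_m(R)$-orbit.
\end{corollary}

\begin{proof}
For $i=1,\ldots,5$, the element $r_i\bar r_i$ is a monic polynomial in
$y$ of degree $i-1$. So these elements form a $\ZZ$-basis of $R^+$, and
$r\bar r=\sum_{i=1}^5a_ir_i\bar r_i$ with $a_i\in\ZZ$. Applying $\ell$
gives $\sum a_i=1$. Choose integers $c_i\geq1$ with $a_i+c_i\geq1$. Let
the list $v_2,\ldots,v_m$ contain each $i$ exactly $c_i$ times, and let
the list of the $w$'s contain it $a_i+c_i$ times. The two vectors have
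the same length $m=1+\sum c_i$ and the same norm. Both have an entry
$r_1=1$, so Proposition~\ref{prop:witt} applies.
\end{proof}

\section{Algebras with the Euler form of a tree}
\label{sec:main}

\subsection{Hereditary algebras}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $T$ be a tree with $n$ vertices and choose a root. Its limbs with
$21$ vertices are pairwise disjoint. Replace by $\Gamma$ all those
isomorphic to $\Gamma'$. This does not change the set of vertices whose
limb has $21$ vertices, so the resulting tree has no limb $\Gamma'$. By
Corollary~\ref{cor:replace} it has the Euler form of $T$. Hence (a)
follows from Lemma~\ref{lem:limbs} with $\Lambda=\Gamma'$.

By (a), the Euler forms shared by fewer than $\theta^{-n}$ trees
account for at most $\theta^{-n}\theta^{2n}t_n$ trees. This shows (b).
\end{proof}

\begin{remark}
Orientations of non-isomorphic trees are not mutation equivalent, see
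\cite{CK}. If the vertices of an acyclic quiver are ordered along the
arrows, its unipotent companion is the matrix of $\chi$ in the basis of
simple modules. Thus the congruence invariant of \cite{FN} fails to
determine the mutation class of almost every tree. So does every
invariant derived from it, such as the Alexander polynomial and the
integral conjugacy class of the cosquare.
\end{remark}

\subsection{Admissible cuts}

Let $H'$ be the path algebra of the orientation
$$
1\to2\to\cdots\to7\to8\leftarrow9,\qquad 10\to7
$$
of $\EE_{10}$, and let $M=P_5/P_8$. This module is uniserial with
composition factors $S_5,S_6,S_7$, so $\chi([M],[M])=1$.

\begin{proposition}\label{prop:cut}
Let $T_1,\ldots,T_s$ be oriented trees with $s\geq2$, let $v_i$ be a
vertex of $T_i$, and put
$$
A=(H'\times kT_1\times\cdots\times kT_s)[N],\qquad
N=M\oplus P_{v_1}\oplus\cdots\oplus P_{v_s}.
$$
Then $A$ has the properties {\rm(a)}, {\rm(b)} and {\rm(c)} of
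Theorem~\ref{thm:cuts}.
\end{proposition}

\begin{proof}
Let $o$ be the extension vertex. We divide the proof into three parts.

(i)\ \ \emph{Properties {\rm(a)} and {\rm(b)} hold.}
The quiver of $A$ is a tree, bound by the single zero relation
$o\to5\to6\to7\to8$. Hence $A$ is strongly simply connected. Its global
dimension is two, since $N$ is a non-projective module over a
hereditary algebra.

Let $Q$ be the quiver of $A$ with an additional arrow $8\to o$, and let
$W$ be the unique cycle of $Q$, which is oriented. By
\cite[Theorems 6.10 and 6.12]{Keller}, $\calg{A}$ is the Jacobian
algebra of $(Q,W)$, that is, the quotient of $kQ$ by the five paths of
length four on $W$. This algebra is finite-dimensional, and $A$ is its
quotient by the cut $\{8\to o\}$. By the same reference, $\Clu_A$ is
equivalent to the cluster category $\Clu_{(Q,W)}$.

(ii)\ \ \emph{The algebra $A$ is not piecewise hereditary.}
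The vertices $2,\ldots,10$ of $H'$ span a quiver of type
$\widetilde\EE_8$, whose minimal imaginary root $\delta$ satisfies
$\delta_5=\delta_8=4$. Over this quiver, $M$ is indecomposable and
$\chi([M],\delta)=\delta_5-\delta_8=0$. So $M$ belongs to a tube.
Therefore it lies on a cycle of non-zero non-isomorphisms between
indecomposable $A$-modules.

Suppose that $A$ is piecewise hereditary. By \cite{Happel3}, it is
derived equivalent to a path algebra $k\Delta$ or to a weighted
projective line. By \cite{Ringel,GL,LdP1}, each Auslander-Reiten
component of $\Der(A)$ is then a tube, or of type
$\ZZ\mathbb A_\infty$, or a transjective component of some
$\Der(k\Delta)\simeq\Der(A)$. In the first two cases, the middle terms
of Auslander-Reiten triangles have at most two indecomposable summands.

Since $S_o$ is injective, the Auslander-Reiten triangle ending at $P_o$
is
$$
S_o[-1]\longrightarrow N\longrightarrow P_o\longrightarrow S_o.
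$$
Here $N$ has at least three summands, so $M$ is transjective. In other
words, $M$ corresponds to a shift of a preprojective or preinjective
$k\Delta$-module. Such a module lies on no cycle of modules, and any
cycle in $\Der(k\Delta)$ stays within one shift of the module category.
This is a contradiction.

(iii)\ \ \emph{No cluster-tilted algebra has quiver $Q$.}
Suppose that $C$ is cluster-tilted of type $\Delta$ with quiver $Q$. By
\cite[Proposition 1.1]{BT}, $C$ is the Jacobian algebra of $(Q,W)$. By
\cite{ABS}, we have $C\simeq\calg{A'}$ for a tilted algebra $A'$ of
type $\Delta$. By \cite[Theorem 1.2]{BT}, $A'$ is obtained from $C$ by
deleting one arrow of $W$. So the quiver of $A'$ is a tree, and
$\HH^1(k\Delta)\simeq\HH^1(A')=0$. This forces $\Delta$ to be a tree,
see \cite{Happel2}.

As in (i), we have $\Clu_{A'}\simeq\Clu_{(Q,W)}$. Hence
$\Clu_A\simeq\Clu_{A'}\simeq\Clu_{k\Delta}$. By \cite{AO}, an algebra
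of global dimension at most two whose cluster category is that of a
tree $\Delta$ is derived equivalent to $k\Delta$. This
contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Choose an isometry $K_0(H')\simeq K_0(H)=R$ and let $r$ be the image of
$[M]$. Let $v_2,\ldots,v_m$ and $w_1,\ldots,w_m$ be as in
Corollary~\ref{cor:absorb}. By Lemma~\ref{lem:limbs}, all but an
exponentially small proportion of the trees $T$ have, for some choice
of root, a limb $\Gamma(w_1,\ldots,w_m)$. With $T_0$ and $w$ as in
\eqref{eq:limb}, put
$$
A=(H'\times H^{m-1}\times kT_0)
[M\oplus P_{v_2}\oplus\cdots\oplus P_{v_m}\oplus P_w].
$$
By Lemmas~\ref{lem:ope} and~\ref{lem:unitary}, $A$ has the Euler form
of $T$. Since $m\geq3$, Proposition~\ref{prop:cut} applies to $A$.
\end{proof}

\subsection{Triangular algebras}

We call a matrix
$u=\left(\begin{smallmatrix}a'&b'\\ a''&b''\end{smallmatrix}\right)$ in
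$\U_2(R)$ \emph{mixing} if none of its entries is zero. Its
\emph{value} is the integer $-\chi(a',b')$.

\begin{lemma}\label{lem:values}
Each integer is a sum of values of mixing matrices.
\end{lemma}

\begin{proof}
Multiplying the second column by $-1$ changes the sign of the value. So
it suffices to find, for each prime $p$, a value not divisible by $p$.
By (F1) and Lemma~\ref{lem:local}, there is $b\in R\otimes\ZZ_p$ with
$b\bar b=1-y$. The matrix
$\left(\begin{smallmatrix}z&b\\ -\bar b&\bar z\end{smallmatrix}\right)$
belongs to $\SU_2(R\otimes\ZZ_p)$ and its entries are units. By strong
approximation, there is $u\in\SU_2(R)$ whose entries are units modulo
$p$. In particular $u$ is mixing.

If we multiply its second column by $\lambda^j$, the value becomes
$-\chi(a'\bar b',\lambda^j)$ by \eqref{eq:transfer}. The powers of
$\lambda$ span $R$, the form $\chi$ is unimodular, and
$a'\bar b'\notin pR$. Hence one of these values is prime to $p$.
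\end{proof}

\begin{lemma}\label{lem:signs}
Let $a,b\in R$ be non-zero with $a\bar a+b\bar b=1$. Then there is
$s=\pm\lambda^j$ such that $\chi(a,sr_v)\leq0$ and $\chi(b,sr_v)\leq0$
for $v=1,\ldots,10$.
\end{lemma}

\begin{proof}
By (F3), four of the five embeddings of $K^+$ send the algebraic
integer $a\bar a$ into $(0,1)$. The fifth cannot do so as well. Hence
it sends $a\bar a\,b\bar b=a\bar a(1-a\bar a)$ to a negative number.
This number is the product of the images of $\bar a\bar b$ under the
two real embeddings of $K$. So for one of them, say $\rho$, the numbers
$\rho(\bar a)$ and $\rho(\bar b)$ have the same sign.

Write $\ell(r)=\Tr_{K/\QQ}(\kappa r)$ with $0\neq\kappa\in K$. Let $j$
tend to $+\infty$ or to $-\infty$ in such a way that
$\rho(\lambda)^j\to\infty$. All other conjugates of $\lambda^j$ stay
bounded. Thus, for fixed $c\neq0$, the number
$\chi(c,\lambda^jr_v)=\Tr_{K/\QQ}(\kappa\bar c\lambda^jr_v)$ eventually
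has the sign of $\rho(\bar c)\rho(\kappa r_v)$.

For $c=1$ this number is the first coordinate of the dimension vector
of $\tau^{-j}P_v$. It is non-negative for $j\geq0$, and it is
non-positive for $j<0$, since then $\tau^{-j}P_v[1]$ is a preinjective
module. So the sign of $\rho(\kappa r_v)$ does not depend on $v$.
Taking $c=a$ and $c=b$, we see that eventually all the numbers
$\chi(a,\lambda^jr_v)$ and $\chi(b,\lambda^jr_v)$ have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Number the vertices $1,\ldots,d$ of $B$ such that the Cartan matrix
$c_{ij}=\dim\Hom_B(P_i,P_j)$ is upper unitriangular.

(i)\ \ \emph{The tree.}
For each pair $i<j$, choose by Lemma~\ref{lem:values} a finite family
$(u_\gamma)_{\gamma\in I_{ij}}$ of mixing matrices whose values add up
to $c_{ij}$. We denote the entries of $u_\gamma$ by
$a'_\gamma,b'_\gamma,a''_\gamma,b''_\gamma$. Take vertices
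$o_0,o_1,\ldots,o_d$ and arrows $o_0\to o_i$ for $i\geq1$. For each
$\gamma\in I_{ij}$, add two copies of the quiver of $H$, an arrow from
$o_i$ to the vertex $1$ of the first copy, and an arrow from $o_j$ to
the vertex $1$ of the second. The result is a tree $T$.

The group $K_0(T)$ is the direct sum of one block $R^2$ for each
$\gamma$ and of the cyclic groups generated by $e_0=-[S_{o_0}]$ and by
$e_i=[S_{o_i}]$ for $i\geq1$. In the block of $\gamma\in I_{ij}$ we
change coordinates by the isometry $u_\gamma$. It becomes a sum
$R'_\gamma\perp R''_\gamma$ of two copies of $R$, and for $x=(x',x'')$
in it,
\begin{align*}
\chi(e_i,x)&=-\chi(a'_\gamma,x')-\chi(a''_\gamma,x''),\\
\chi(e_j,x)&=-\chi(b'_\gamma,x')-\chi(b''_\gamma,x'').
\end{align*}
Moreover $\chi(e_l,x)=0$ for $l\neq i,j$, and $\chi(x,e_l)=0$ for
all $l$.

(ii)\ \ \emph{A basis with non-negative Gram matrix.}
For $j=1,\ldots,d$ put
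$$
f_j=e_j+\sum_{i<j}\ \sum_{\gamma\in I_{ij}}b'_\gamma,
\qquad\text{where } b'_\gamma\in R'_\gamma.
$$
Let $\gamma\in I_{ij}$, $x'\in R'_\gamma$ and $x''\in R''_\gamma$. Then
$\chi(f_j,x')=0$. The only pairings of $x'$ or $x''$ with some $f_l$
which can be non-zero are
\begin{equation}\label{eq:pairings}
\begin{aligned}
\chi(f_i,x')&=-\chi(a'_\gamma,x'),&\qquad
\chi(x',f_j)&=\chi(x',b'_\gamma)=-\chi(\lambda b'_\gamma,x'),\\
\chi(f_i,x'')&=-\chi(a''_\gamma,x''),&
\chi(f_j,x'')&=-\chi(b''_\gamma,x''),
\end{aligned}
\end{equation}
where we used \eqref{eq:serre}. It follows that
$\chi(f_i,f_j)=\delta_{ij}$ for $i\geq j$, while for $i<j$
$$
\chi(f_i,f_j)=-\sum_{\gamma\in I_{ij}}\chi(a'_\gamma,b'_\gamma)=c_{ij}.
$$
Furthermore $\chi(e_0,f_j)=1$ and $\chi(f_j,e_0)=0$, and $e_0$ is
orthogonal to all blocks.

The rows of $u_\gamma$ have norm $1$. So Lemma~\ref{lem:signs} applies
to $(a'_\gamma,\lambda b'_\gamma)$ and to $(a''_\gamma,b''_\gamma)$. It
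provides bases of $R'_\gamma$ and of $R''_\gamma$, each of the form
$(sr_v)_v$, on which all the numbers \eqref{eq:pairings} are
non-negative. The Gram matrix of such a basis is the Cartan matrix of
$H$, which is upper unitriangular if the sinks come first. We now order
the resulting basis of $K_0(T)$ as follows. We start with $e_0$. Then,
for $j=1,\ldots,d$ in turn, we list the bases of the $R'_\gamma$ with
$\gamma\in\bigcup_{i<j}I_{ij}$, followed by $f_j$. We end with the
bases of all the $R''_\gamma$.

The Gram matrix $G$ of this basis is upper unitriangular with
non-negative entries. Its submatrix on the set $J$ of positions of
$f_1,\ldots,f_d$ is the Cartan matrix of $B$.

(iii)\ \ \emph{The algebra.}
Let $n$ be the size of $G$. View $A_0=B\times k^{n-d}$ as a category
with objects $1,\ldots,n$, where the projectives of $B$ occupy the
positions $J$. For each pair $\alpha<\beta$ not contained in $J$, add a
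space of morphisms $\alpha\to\beta$ of dimension $G_{\alpha\beta}$.
Declare the composition of a new morphism with any radical morphism, on
either side, to be zero. This defines a trivial extension $A$ of $A_0$
by a semisimple bimodule. The algebra $A$ is triangular and its Cartan
matrix is $G$, so it has the Euler form of $T$. The idempotent $e$
corresponding to $J$ satisfies $eAe=B$.

Finally, the projective $B$-modules form a full subcategory of the
projective $A$-modules. As both algebras have finite global dimension,
we obtain a fully faithful functor $\Der(B)\to\Der(A)$.
\end{proof}

\begin{remark}
The algebra $A$ constructed in the last proof is in general not simply
connected. We do not know whether it can be chosen strongly simply
connected when $B$ is. Neither do we claim that $21$ is the smallest
number of vertices for which two trees have the same Euler form.
\end{remark}

\end{document}
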